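\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm,microtype,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\IV}{\mathbf{IV}}
\newcommand{\var}{\mathbf{var}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\spt}{spt}
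\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\conv}{conv}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\title[Brakke flow with fixed boundary: a short proof]{A short proof of the existence of \\ Brakke flow with fixed boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stuvard and Tonegawa proved that a closed rectifiable set of finite measure which divides a strictly convex domain into finitely many phases is the initial datum of a Brakke flow whose boundary never moves. We give a short proof of their theorem with all of its conclusions. The time-discrete scheme is replaced by one minimization problem for partitions of a cylinder, in the manner of Ilmanen's elliptic regularization. Only textbook facts on sets of finite perimeter and varifolds are quoted.

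\medskip
\noindent\textsc{Keywords:} Brakke flow, elliptic regularization, partitions, Plateau's problem.

\noindent\textsc{AMS Math Subject Classification (2020):} 53E10 (primary), 49Q20, 49Q05.
\end{abstract}

\maketitle

\section{Introduction}

Hypersurfaces $\Gamma(t)$ in a domain $U\subset\R^{n+1}$ move by \emph{mean curvature flow} when their normal velocity is their mean curvature vector. Networks of curves and clusters of films have junctions and change topology as they move, and Brakke's varifold formulation \cite{Brakke} accommodates both phenomena. Stuvard and Tonegawa \cite{ST21} constructed such a flow for all time with the boundary held fixed. This paper gives a much shorter proof of their result, under the same hypotheses.

\begin{assumption}\label{ass}
Let $n\ge1$ and $N\ge2$.
\begin{itemize}
\item[(A1)] The domain $U\subset\R^{n+1}$ is bounded and strictly convex, and $\pa U$ is $C^2$.
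\item[(A2)] The set $\Gamma_0\subset U$ is closed in $U$ and countably $n$-rectifiable, and $\Ha^n(\Gamma_0)<\infty$.
\item[(A3)] $U\setminus\Gamma_0$ is the disjoint union of non-empty open sets $E_{0,1},\dots,E_{0,N}$.
\item[(A4)] The set $\pa\Gamma_0:=(\clos\Gamma_0)\setminus U$ is non-empty, and each of its points lies in the closure of $(\clos E_{0,i})\setminus(U\cup\pa\Gamma_0)$ for at least two values of $i$.
\end{itemize}
\end{assumption}

No regularity is asked of $\pa\Gamma_0$, which may even have positive $\Ha^n$ measure. Informally, the main theorem is the following; the full statements are Theorems \ref{thm:main} and \ref{thm:main2}.

\begin{theoremletter}\label{thm:A}
Under (A1)--(A4) there is a mean curvature flow $\{\Gamma(t)\}_{t\ge0}$, in the sense of Brakke, which starts from $\Gamma_0$, stays in the convex hull of $\Gamma_0\cup\pa\Gamma_0$, and satisfies $(\clos\Gamma(t))\setminus U=\pa\Gamma_0$ at every time. It separates $N$ open phases which move continuously in $L^1$.
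\end{theoremletter}

As in \cite{ST21}, the long-time behavior follows quickly; see Corollary \ref{cor}.

\begin{theoremletter}\label{thm:B}
Along some sequence of times tending to infinity, the flow converges to a stationary integral varifold whose support has boundary $\pa\Gamma_0$.
\end{theoremletter}

We now describe earlier work and what is taken from it. To our knowledge, the existing proofs of Theorem \ref{thm:A} are the original one and its refinement in \cite{ST24}. Both rest on the scheme of Kim and Tonegawa \cite{KT}, which goes back to \cite{Brakke}. A time step in \cite{ST21} consists of an area-reducing Lipschitz deformation, a retraction, and a motion by a smoothed mean curvature that is damped near $\pa\Gamma_0$. The approximate surfaces need not have bounded first variation, so the limit requires the special rectifiability and integrality theorems of \cite[Sections 7 and 8]{KT}. None of this is used here.

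Our method is Ilmanen's elliptic regularization \cite{Ilm}. The weighted area functional, the estimates of Lemma \ref{l:est}, and the outline of the passage to the limit are his. Schulze and White \cite{SW} applied the method to clusters without boundary, using flat chains with coefficients in a finite group. White \cite{White} applied it to surfaces with a smooth boundary prescribed mod $2$, a setting which excludes triple junctions. He also observed that perpendicularity of the mean curvature survives the limit, so that Brakke's perpendicularity theorem is not needed, and we use this observation. Two-phase versions for sets of finite perimeter, without boundary, appear in \cite{Tashiro,ADMS}. As we do, the authors of \cite{ADMS} prescribe the initial datum on a half-cylinder and read an energy balance off the Euler--Lagrange equation. For other recent constructions of Brakke flows, see \cite{DS,LT}. Finally, Proposition \ref{p:support} is the familiar clearing-out argument with Huisken's kernel \cite{Huisken} (compare \cite{Brakke} and \cite[Section 10]{KT}). The use of (A4) in Lemma \ref{l:boundary} and the deduction of Theorem \ref{thm:B} follow \cite{ST21}.

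What this paper adds is a way to impose an arbitrarily rough multi-phase boundary datum that requires no estimate at the boundary, together with a direct route from the minimizers to every conclusion of the theorem. No result on mean curvature flow is quoted. The deepest input is Allard's compactness theorem for integral varifolds, which \cite{ST21} also uses to obtain Theorem \ref{thm:B}.

\section{Definitions, notation, and main results}

\subsection{Basic notation}
We write $\R^+=[0,\infty)$, and $U_r(x)$ is an open ball. Closures are taken in Euclidean space, whereas the support of a measure on an open set $\Omega$ is a subset of $\Omega$. We put $\nu(\phi)=\int\phi\,d\nu$, and convergence of measures on $\Omega$ is tested against $C_c(\Omega)$. The total variation of a vector measure such as $\nabla f$ is $\|\nabla f\|$, and $\pa^*E$ is the reduced boundary of $E$ in the ambient open set.

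\subsection{Varifolds and first variation}
A $k$-varifold $V$ in an open set $\Omega\subset\R^d$ is a Radon measure on pairs $(x,S)$, where $x\in\Omega$ and $S$ is a $k$-plane. Its weight $\|V\|$ is its projection to $\Omega$. We identify $S$ with the orthogonal projection onto it, and $S^\perp=I-S$. The class of integral $k$-varifolds is $\IV_k(\Omega)$, and $\var(J,1)$ is the multiplicity one varifold of a rectifiable set $J$; see \cite{Simon}. The first variation is $\delta V(g)=\int\nabla g\cdot S\,dV$ for $g\in C^1_c(\Omega;\R^d)$. A field $h=h(\cdot,V)\in L^1_{\rm loc}(\|V\|)$ with $\delta V(g)=-\int g\cdot h\,d\|V\|$ for all such $g$ is the \emph{generalized mean curvature} of $V$. When $h\in L^2(\|V\|)$, we set
\[
\cB(V,\phi):=\int\big(\nabla\phi\cdot h-\phi\,|h|^2\big)\,d\|V\|\,.
\]

\subsection{Brakke flow}
The following is the notion of solution in \cite[Definition 2.1]{ST21}.

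\begin{definition}\label{def:flow}
A family $\{V_t\}_{t\ge0}$ of $n$-varifolds in $U$ is a \emph{Brakke flow with fixed boundary} $\Sigma\subset\pa U$ if:
\begin{itemize}
\item[(a)] $V_t$ is integral for a.e.\ $t$;
\item[(b)] for a.e.\ $t$, $\delta V_t$ is a finite measure, absolutely continuous with respect to $\|V_t\|$;
\item[(c)] $\|V_\tau\|(U)+\int_0^\tau\!\int|h(\cdot,V_t)|^2\,d\|V_t\|\,dt\le\|V_0\|(U)$ for every $\tau>0$;
\item[(d)] whenever $0\le t_1<t_2$ and $\phi\in C^1_c(U\times\R^+;\R^+)$,
\begin{equation}\label{e:brakke}
\|V_t\|(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\Big(\cB(V_t,\phi(\cdot,t))+\|V_t\|(\pa_t\phi(\cdot,t))\Big)\,dt\,;
\end{equation}
\item[(e)] $(\clos\spt\|V_t\|)\setminus U=\Sigma$ for every $t\ge0$.
\end{itemize}
\end{definition}

\subsection{Main results}
Assumption \ref{ass} is in force from now on, and
\[
K:=\conv(\Gamma_0\cup\pa\Gamma_0)=\conv(\clos\Gamma_0)\,,
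\]
a compact subset of $\clos U$. The next three statements are \cite[Theorems 2.2 and 2.3, Corollary 2.4]{ST21}.

\begin{theorem}\label{thm:main}
There is a Brakke flow $\{V_t\}_{t\ge0}$ with fixed boundary $\pa\Gamma_0$ such that $\|V_0\|=\Ha^n\mres\Gamma_0$. If moreover $\Ha^n(\Gamma_0\setminus\bigcup_i\pa^*E_{0,i})=0$, then $\|V_t\|\to\Ha^n\mres\Gamma_0$ as $t\downarrow0$.
\end{theorem}

\begin{theorem}\label{thm:main2}
This flow comes with open sets $E_1(t),\dots,E_N(t)\subset U$ such that, with $\Gamma(t):=U\setminus\bigcup_iE_i(t)$, the following hold for all $t\ge0$ and all $i$:
\begin{enumerate}
\item $E_i(0)=E_{0,i}$;
\item $E_1(t),\dots,E_N(t)$ are pairwise disjoint;
\item $\Ha^n(\Gamma(t)\cap\tilde U)<\infty$ for each $\tilde U\Subset U$;
\item $\Gamma(t)=U\cap\bigcup_j\pa E_j(t)$;
\item $\Gamma(t)\subset K$;
\item $E_i(t)\setminus K=E_{0,i}\setminus K$;
\item $(\clos\Gamma(t))\setminus U=\pa\Gamma_0$;
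\item $\|\nabla\chi_{E_i(t)}\|\le\|V_t\|$ and $\sum_j\|\nabla\chi_{E_j(t)}\|\le2\|V_t\|$;
\item for $U_r(x)\Subset U$, the map $s\mapsto\Leb^{n+1}(U_r(x)\cap E_i(s))$ is in $C^0([0,\infty))\cap C^{0,1/2}((0,\infty))$;
\item $s\mapsto\chi_{E_i(s)}$ is continuous from $[0,\infty)$ to $L^1(U)$;
\item if $t>0$, then $\spt\|V_t\|\subset\{x\in U:(x,t)\in\spt\mu\}=\Gamma(t)$, where $d\mu:=d\|V_s\|\,ds$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For some sequence $t_k\to\infty$, the varifolds $V_{t_k}$ converge to a stationary $V\in\IV_n(U)$, and there are pairwise disjoint open sets $E_1,\dots,E_N\subset U$ with:
\begin{enumerate}
\item $\|\nabla\chi_{E_i}\|\le\|V\|$ for each $i$, and $\sum_i\|\nabla\chi_{E_i}\|\le2\|V\|$;
\item $E_i\setminus K=E_{0,i}\setminus K$ for each $i$;
\item $U\setminus\bigcup_iE_i=\spt\|V\|$ and $0<\Ha^n(\spt\|V\|)\le\|V\|(U)\le\Ha^n(\Gamma_0)$;
\item $(\clos\spt\|V\|)\setminus U=\pa\Gamma_0$.
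\end{enumerate}
\end{corollary}

\begin{remark}
The proof never uses that $\pa U$ is $C^2$, and it gives (3), (9) and (10) in the global form
\[
\Ha^n(\Gamma(t))\le c(n)\,\Ha^n(\Gamma_0)\,,\qquad \Leb^{n+1}(E_i(t)\triangle E_i(s))\le\Ha^n(\Gamma_0)\,|t-s|^{1/2}\qquad(s,t\ge0)\,.
\]
It also shows that $\|V_t\|\to\Ha^n\mres\bigcup_i\pa^*E_{0,i}$ as $t\downarrow0$ in all cases. Brakke flows are not unique, and we do not claim that ours coincides with the one built in \cite{ST21}.
\end{remark}

\subsection{General strategy and structure of the paper}
Section \ref{s:prelim} lists the facts we quote. In Section \ref{s:limit} we minimize interfacial area with weight $\exp(-z/\eps)$ among partitions of the cylinder $U\times\R\ni(x,z)$. Competitors are frozen outside $G\times(0,\infty)$, where $G$ is a neighborhood of $K\cap U$ that pinches off at $\pa\Gamma_0$. This constraint has two useful features. First, cutting with half-spaces shows that the minimizing interface lies over $K$, so it does not feel the constraint inside $U\times(0,\infty)$. Second, the constraint is preserved by reparametrizations of $z>0$. These are therefore legitimate variations although they reach the boundary, and they give all the estimates.

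The approximate flow at time $t$ is the part of the minimizer at heights between $t/\eps$ and $t/\eps+1$. It satisfies a version of \eqref{e:brakke} with equality and with no error term. In Section \ref{s:brakke} we let $\eps\to0$ in this identity. The phases never change outside $K$, which yields the boundary condition in Section \ref{s:boundary}. Section \ref{s:plateau} treats $t\to\infty$.

\section{Preliminaries}\label{s:prelim}

\subsection{Partitions}
A \emph{partition} of an open set $\Omega\subset\R^d$ is a map $u=(u_1,\dots,u_N)$ with $u_i\in BV_{\rm loc}(\Omega;\{0,1\})$ and $\sum_iu_i=1$ a.e. Its interface and perimeter measure are
\[
J_u:=\bigcup_i\pa^*\{u_i=1\}\,,\qquad P_u:=\frac12\sum_i\|\nabla u_i\|\,.
\]
Besides the Gauss--Green formula, we use the following standard facts.
\begin{itemize}
\item[(P1)] $J_u$ is countably $(d-1)$-rectifiable and $P_u=\Ha^{d-1}\mres J_u$. Moreover $\|\nabla u_i\|\le P_u$, and the direction of $\nabla u_i$ is normal to $J_u$ \cite[Theorems 3.59 and 4.17]{AFP}.
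\item[(P2)] A sequence of partitions $u^j$ with $P_{u^j}$ locally uniformly bounded has a subsequence converging in $L^1_{\rm loc}$ to a partition $u$. Along it, $P_u(\phi)\le\liminf_jP_{u^j}(\phi)$ for every continuous $\phi\ge0$ \cite[Section 3.1]{AFP}.
\item[(P3)] If $\Phi$ is a $C^1$ diffeomorphism of $\Omega$, then $u\circ\Phi^{-1}$ is a partition whose interface is $\Phi(J_u)$ up to an $\Ha^{d-1}$-null set \cite[Proposition 17.1]{Maggi}.
\item[(P4)] For a.e.\ $a\in\R$, $P_u(\{x_1=a\})=0$ and the two traces of $u$ on $\{x_1=a\}$ agree. For such $a$, giving all of $\{x_1>a\}$ to the $i$-th phase produces a partition $v$ with
\[
P_v=P_u\mres\{x_1<a\}+(1-u_i)\,\Ha^{d-1}\mres(\Omega\cap\{x_1=a\})\,;
\]
see \cite[Theorem 3.84]{AFP}.
\end{itemize}

Since $\pa E_{0,i}\subset\Gamma_0\cup\pa U$ has finite $\Ha^n$ measure, $E_{0,i}$ has finite perimeter \cite[Proposition 3.62]{AFP}. So $u^0:=(\chi_{E_{0,1}},\dots,\chi_{E_{0,N}})$ is a partition of $U$, and
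\begin{equation}\label{e:M}
P_{u^0}=\Ha^n\mres\bigcup_i\pa^*E_{0,i}\le\Ha^n\mres\Gamma_0\,,\qquad M:=P_{u^0}(U)\le\Ha^n(\Gamma_0)\,.
\end{equation}

\subsection{Integral varifolds}
A Radon measure $\nu$ has the $k$-plane $S$ as \emph{tangent plane} at $x$, with multiplicity $\theta>0$, if $r^{-k}\int\psi((y-x)/r)\,d\nu(y)\to\theta\int_S\psi\,d\Ha^k$ as $r\downarrow0$ for every $\psi\in C_c(\R^d)$.
\begin{itemize}
\item[(V1)] A Radon measure $\nu$ is the weight of an integral $k$-varifold if and only if it has a tangent $k$-plane with integer multiplicity at $\nu$-a.e.\ point. That varifold is unique, and its plane at $x$ is the tangent plane of $\nu$ \cite[Theorems 11.6 and 11.8]{Simon}.
\item[(V2)] (Allard) If $W_j\in\IV_k(\Omega)$ and $\sup_j\big(\|W_j\|(\Omega)+\|\delta W_j\|(\Omega)\big)<\infty$, then a subsequence converges to some $W\in\IV_k(\Omega)$ \cite[Theorem 6.4]{Allard}, \cite[42.7 and 42.8]{Simon}.
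\end{itemize}

\section{Existence of limit measures}\label{s:limit}

\subsection{Construction of the approximate flows}
Points of $U\times\R$ are written $(x,z)$, and $\be$ is the unit vector in the $z$ direction. Vectors of $\R^{n+1}$ are regarded as vectors of $\R^{n+2}$ orthogonal to $\be$. The open set
\[
G:=\{x\in U:\dist(x,K)<\dist(x,\pa U)\}
\]
contains $K\cap U$. Call a partition $u$ of $U\times\R$ \emph{admissible} if $u(x,z)=u^0(x)$ for a.e.\ $(x,z)\notin G\times(0,\infty)$. For $\eps\in(0,1)$ let
\[
w(z):=\exp(-z/\eps)\,,\qquad F_\eps(u):=\int_{U\times[0,\infty)}w\,dP_u\,.
\]

\begin{proposition}\label{p:min}
$F_\eps$ has a minimizer $u^\eps$ among admissible partitions, and $F_\eps(u^\eps)\le\eps M$. Moreover $u^\eps=u^0$ a.e.\ in $(U\setminus K)\times\R$, so that $\spt P_{u^\eps}\subset K\times\R$.
\end{proposition}

\begin{proof}
The partition $u(x,z)=u^0(x)$ is admissible and has $F_\eps(u)=\eps M$. All admissible partitions agree in $\{z<0\}$, so $F_\eps(u)$ differs by a constant from the integral of $w\,dP_u$ over the open set $U\times(-1,\infty)$. Hence (P2) gives a minimizer $u=u^\eps$.

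Let $y\in U\setminus K$, and choose coordinates and $a_0$ with $\max_Kx_1<a_0<y_1$. The cap $C:=U\cap\{x_1>a_0\}$ is connected and misses $\Gamma_0$, so it lies in a single $E_{0,i}$. The function $f:=1-u_i$ on $C\times\R$ vanishes outside $G\times(0,\infty)$. By the definition of $G$, the set $G\cap C$ has positive distance from $\pa U$. We may thus extend $f$ by zero to the half-space $\{x_1>a_0\}$ of $\R^{n+2}$, and still $\|\nabla f\|\le P_u$ there.

Take $a\in(a_0,y_1)$ and $v$ as in (P4). Then $v$ is admissible, and minimality gives
\[
\int_{\{x_1>a\}}w\,d\|\nabla f\|\le\int_{\{x_1>a\}}w\,dP_u\le\int_{\{x_1=a\}}wf\,d\Ha^{n+1}=-\int_{\{x_1>a\}}w\,d(\pa_1f)\,.
\]
The last step is the Gauss--Green formula, as $w$ does not depend on $x_1$. These integrals are finite, so $\nabla f$ is parallel to the $x_1$-axis in $\{x_1>a\}$. In particular $\pa_zf=0$ there. Since $f=0$ for $z<0$, we get $f=0$ in $\{x_1>a\}$. Thus $u=u^0$ a.e.\ over a neighborhood of $y$.
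\end{proof}

Let $W^\eps:=\var(J_{u^\eps},1)\in\IV_{n+1}(U\times\R)$. For an $(n+1)$-plane $S$ in $\R^{n+2}$ put
\begin{equation}\label{e:H}
H_\eps=H_\eps(S):=-\eps^{-1}S^\perp\be\,,\qquad\text{so that}\qquad S\be=\be+\eps H_\eps\,,\quad \be\cdot H_\eps=-\eps|H_\eps|^2\,.
\end{equation}

\begin{lemma}\label{l:EL}
Suppose that $X\in C^1_c(U\times(0,\infty);\R^{n+2})$, or that $X=\xi(z)\be$ with $\xi\in C^1_c((0,\infty))$. Then
\begin{equation}\label{e:EL}
\int\big(\nabla X\cdot S+X\cdot H_\eps\big)\,dW^\eps=0\,.
\end{equation}
\end{lemma}

\begin{proof}
In the first case, $\spt X\cap\spt\|W^\eps\|$ is a compact subset of $G\times(0,\infty)$ by Proposition \ref{p:min}. After multiplying by a cut-off, we may assume that $\spt X\subset G\times(0,\infty)$. In both cases, for small $|s|$ the map $\Phi_s:={\rm id}+sX/w$ is then a diffeomorphism of $U\times\R$ which preserves admissibility. By (P3) and the area formula, the derivative of $F_\eps(u^\eps\circ\Phi_s^{-1})$ at $s=0$ is
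\[
\int\Big(w\,\nabla\Big(\frac Xw\Big)\cdot S+\frac Xw\cdot\nabla w\Big)\,dW^\eps=\int\Big(\nabla X\cdot S+X\cdot\frac{S^\perp\nabla w}{w}\Big)\,dW^\eps\,.
\]
Differentiation under the integral is allowed because $W^\eps$ has finite mass over bounded intervals of $z$. The derivative vanishes by minimality, and $\nabla w/w=-\be/\eps$.
\end{proof}

\begin{lemma}\label{l:est}
For all real $a<b$ and all $i$,
\begin{gather}
\int_{\{a<z<b\}}|S\be|^2\,dW^\eps\le M(b-a)\,,\qquad\int|S^\perp\be|^2\,dW^\eps\le\eps M\,,\label{e:est}\\
\|\pa_zu^\eps_i\|(U\times(a,b))\le M\sqrt{\eps(b-a+\eps)}\,.\label{e:dz}
\end{gather}
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the measures on $(0,\infty)$ obtained by projecting $|S\be|^2W^\eps$ and $|S^\perp\be|^2W^\eps$ to the $z$-axis. For $X=\xi(z)\be$, \eqref{e:EL} reads $\eps\int\xi'\,d\alpha=\int\xi\,d\beta$. Hence $\alpha=m(z)\,dz$ with $m\ge0$ non-increasing, and $\beta=-\eps m'$. It follows that $w\,(\alpha+\beta)=-\eps(wm)'$. With $p:=\|W^\eps\|(U\times\{0\})$, we obtain
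\[
p+\eps\,m(0+)=p+\int w\,d(\alpha+\beta)=F_\eps(u^\eps)\le\eps M\,.
\]
So $m\le M$ and $p+\beta((0,\infty))\le\eps M$. On $\{z=0\}$ we have $S\be=0$ for $W^\eps$-a.e.\ plane. On $\{z<0\}$ we have $S^\perp\be=0$ and $\|W^\eps\|=P_{u^0}\times\Leb^1$. This proves \eqref{e:est}.

Adding the two bounds gives $\|W^\eps\|(U\times(a,b))\le M(b-a+\eps)$. By (P1), the left side of \eqref{e:dz} is at most $\int_{\{a<z<b\}}|S^\perp\be|\,dW^\eps$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

Let $Q:=U\times(0,1)$, and fix $\rho\in C^\infty_c((0,1);\R^+)$ with $\int\rho=1$. For $t\in\R$ define a partition of $Q$ and a varifold in $Q$ by
\[
u^\eps_t(x,z):=u^\eps(x,z+t/\eps)\,,\qquad W^\eps_t:=\var(J_{u^\eps_t},1)\,.
\]
For $t\ge0$, Lemma \ref{l:EL} says that $W^\eps_t$ has generalized mean curvature $H_\eps$. For such $t$ and for $\phi=\phi(x)$, set
\begin{gather*}
\mu^\eps_t(\phi):=\int\phi(x)\rho(z)|S\be|^2\,dW^\eps_t\,,\qquad D_\eps(t):=\int|H_\eps|^2\,dW^\eps_t\,,\\
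\cB^\eps_t(\phi):=\int\rho(z)\big(\nabla\phi\cdot H_\eps-\phi\,|H_\eps|^2\big)\,dW^\eps_t\,.
\end{gather*}
A given height belongs to $(t/\eps,t/\eps+1)$ during a time interval of length $\eps$. Therefore \eqref{e:est} yields
\begin{equation}\label{e:bounds}
\mu^\eps_t(U)\le M\,,\qquad\|W^\eps_t\|(Q)\le2M\,,\qquad\int_0^\infty D_\eps(t)\,dt\le M\,.
\end{equation}
The factor $|S\be|^2$ in $\mu^\eps_t$ is what makes the next identity exact.

\begin{proposition}\label{p:identity}
Let $0\le t_1<t_2$, and let $\phi\in C^1_c(U\times\R^+)$ or $\phi\equiv1$. Then
\begin{equation}\label{e:identity}
\mu^\eps_t(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}=\int_{t_1}^{t_2}\Big(\cB^\eps_t(\phi(\cdot,t))+\mu^\eps_t(\pa_t\phi(\cdot,t))\Big)\,dt\,.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{l:EL} applies to $X=f\be$, where $f(x,z):=\int_{t_1}^{t_2}\phi(x,t)\rho(z-t/\eps)\,dt$. By \eqref{e:H}, $\nabla X\cdot S=\pa_zf\,|S\be|^2+\eps\nabla_xf\cdot H_\eps$ and $X\cdot H_\eps=-\eps f|H_\eps|^2$. Hence
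\[
-\frac1\eps\int\pa_zf\,|S\be|^2\,dW^\eps=\int\big(\nabla_xf\cdot H_\eps-f\,|H_\eps|^2\big)\,dW^\eps\,.
\]
An integration by parts in $t$ shows that
\[
-\frac1\eps\,\pa_zf=\phi(x,t)\rho(z-t/\eps)\Big|_{t=t_1}^{t_2}-\int_{t_1}^{t_2}\pa_t\phi(x,t)\,\rho(z-t/\eps)\,dt\,,
\]
and \eqref{e:identity} follows from Fubini's theorem.
\end{proof}

\subsection{Convergence of measures and partitions}

\begin{proposition}\label{p:limit}
There are a sequence $\eps=\eps_k\to0$, Radon measures $\mu_t$ on $U$, and partitions $u(t)$ of $U$ such that, for all $s,t\ge0$:
\begin{enumerate}
\item $\mu_t(\phi)=\lim\mu^\eps_t(\phi)=\lim\|W^\eps_t\|(\phi\rho)$ for every $\phi\in C_c(U)$;
\item $P_{u(t)}\le\mu_t$ and $\mu_t(U)\le M$;
\item $\spt\mu_t\subset K$, and $u(t)=u^0$ a.e.\ in $U\setminus K$;
\item $u(0)=u^0$, and $\|u_i(t)-u_i(s)\|_{L^1(U)}\le M|t-s|^{1/2}$ for each $i$;
\item $\mu_0=P_{u^0}=\lim_{\tau\downarrow0}\mu_\tau$.
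\end{enumerate}
\end{proposition}

\begin{proof}
For $\phi\in C^1_c(U)$ we have $|\cB^\eps_t(\phi)|\le c(\phi,\rho)(M+D_\eps(t))$. By \eqref{e:bounds} and \eqref{e:identity}, the functions $t\mapsto\mu^\eps_t(\phi)$ are bounded and have bounded variation on bounded intervals, uniformly in $\eps$. Apply Helly's selection theorem to a countable family of such $\phi$, uniformly dense in $C_c(U)$. Along a diagonal sequence, $\mu^\eps_t$ converges for every $t\ge0$ to a measure $\mu_t$ with $\mu_t(U)\le M$. The second bound in \eqref{e:est} completes (1).

For real $s<t$, \eqref{e:dz} gives
\[
\|u^\eps_{t,i}-u^\eps_{s,i}\|_{L^1(Q)}\le\|\pa_zu^\eps_i\|\big(U\times(s/\eps,t/\eps+1)\big)\le M\sqrt{t-s+2\eps}\,.
\]
By (P2) we may assume that $u^\eps_t$ converges in $L^1(Q)$ for all rational $t$, and then by this estimate for all real $t$. The limit $u(t)$ is independent of $z$, because $\|\pa_zu^\eps_{t,i}\|(Q)\le M\sqrt{2\eps}$. It obeys the H\"older bound in (4) on all of $\R$ and equals $u^0$ for $t<0$, so $u(0)=u^0$. Lower semicontinuity with the weight $\phi\rho$ gives $P_{u(t)}\le\mu_t$, and (3) follows from Proposition \ref{p:min}.

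Finally, let $\nu$ be either $\mu_0$ or a limit point of $\mu_\tau$ as $\tau\downarrow0$. By (2), (4) and (P2), $\nu\ge P_{u^0}$ and $\nu(U)\le M=P_{u^0}(U)$. Thus $\nu=P_{u^0}$.
\end{proof}

\section{Integrality of the limit and Brakke's inequality}\label{s:brakke}

From now on $\eps$ runs through the sequence $\eps_k$. Put
\[
D(t):=\liminf_{\eps\to0}D_\eps(t)\,,\qquad\cT:=\{t>0:D(t)<\infty\}\,.
\]
By Fatou's lemma $\int_0^\infty D\,dt\le M$, so almost every $t>0$ is in $\cT$.

\begin{proposition}\label{p:integral}
Let $t\in\cT$. Then:
\begin{enumerate}
\item $\mu_t$ is the weight of a unique $V_t\in\IV_n(U)$;
\item $V_t$ has a generalized mean curvature $h$, which is normal to the tangent plane $\mu_t$-a.e.\ and satisfies $\int|h|^2\,d\mu_t\le\|\rho\|_{L^2}^2D(t)$;
\item if $\phi\in C^1_c(U;\R^+)$ or $\phi\equiv1$, then $\limsup\cB^\eps_t(\phi)\le\cB(V_t,\phi)$ along every subsequence on which $D_\eps(t)$ is bounded.
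\end{enumerate}
\end{proposition}

\begin{proof}
Consider any subsequence on which $D_\eps(t)$ is bounded. Then $\|\delta W^\eps_t\|(Q)=\int|H_\eps|\,dW^\eps_t$ is bounded too, so by (V2) every limit point $W$ of $W^\eps_t$ is integral. By \eqref{e:est}, $W$-a.e.\ plane contains $\be$. For $f\in C^1_c(Q)$, \eqref{e:H} therefore gives
\[
\int\pa_zf\,d\|W\|=\delta W(f\be)=\lim\,\eps\int f\,|H_\eps|^2\,dW^\eps_t=0\,.
\]
So $\|W\|$ is the product of a measure on $U$ with $\Leb^1$, and by Proposition \ref{p:limit}(1) it is $\mu_t\times\Leb^1$.

By (V1) and Fubini's theorem, for $\mu_t$-a.e.\ $x$ there is a $z$ such that $\mu_t\times\Leb^1$ has at $(x,z)$ a tangent plane of the form $T\times\R$, with integer multiplicity. Testing with product functions shows that $\mu_t$ has tangent plane $T$ at $x$, with the same multiplicity. Now (V1) gives (1), and also $W=V_t\times(0,1)$. The limit point is thus unique, and $W^\eps_t\to V_t\times(0,1)$ along the whole subsequence.

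For $g\in C^1_c(U;\R^{n+1})$ it follows that
\begin{equation}\label{e:weak}
\delta V_t(g)=\delta W(\rho g)=-\lim\int\rho\,g\cdot H_\eps\,dW^\eps_t\,.
\end{equation}
Note that $g\cdot H_\eps=S^\perp g\cdot H_\eps$. Applying \eqref{e:weak} and the Cauchy--Schwarz inequality along a subsequence with $D_\eps(t)\to D(t)$, we find
\[
|\delta V_t(g)|^2\le D(t)\int\rho^2|S^\perp g|^2\,dW=\|\rho\|^2_{L^2}D(t)\int|T^\perp g(x)|^2\,dV_t(x,T)\,.
\]
The Riesz representation theorem, in the subspace of normal fields of $L^2(\mu_t;\R^{n+1})$, gives (2).

Return to the given subsequence. By \eqref{e:weak} and uniform approximation, $\int\rho\,g\cdot H_\eps\,dW^\eps_t\to\int g\cdot h\,d\mu_t$ for every $g\in C_c(U;\R^{n+1})$. For any such $g$ we have $-|H_\eps|^2\le|g|^2-2g\cdot H_\eps$, and so
\begin{equation}\label{e:dual}
\limsup\cB^\eps_t(\phi)\le\int\big((\nabla\phi-2\phi g)\cdot h+\phi|g|^2\big)\,d\mu_t=\cB(V_t,\phi)+\int\phi\,|g-h|^2\,d\mu_t\,.
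\end{equation}
Letting $g\to h$ in $L^2(\mu_t)$ proves (3).
\end{proof}

For positive $t\notin\cT$, let $V_t$ have weight $\mu_t$ and one fixed plane at every point. Let $V_0:=\var(\Gamma_0,1)$. By \eqref{e:M} and Proposition \ref{p:limit}(5),
\begin{equation}\label{e:weights}
\|V_t\|=\mu_t\quad\text{for }t>0\,,\qquad\|V_0\|\ge\mu_0\,.
\end{equation}
These varifolds depend measurably on $t$. Indeed, for $t\in\cT$ let $\eps(j,t)$ be the first $\eps_k$ with $k\ge j$ and $D_{\eps_k}(t)\le D(t)+1$. It is a Borel function of $t$, and $W^{\eps(j,t)}_t\to V_t\times(0,1)$ as $j\to\infty$. Then $\cB(V_t,\phi)$ is measurable too, being the infimum of the middle term of \eqref{e:dual} over countably many $g$.

\begin{theorem}\label{t:brakke}
The family $\{V_t\}_{t\ge0}$ satisfies (a)--(d) of Definition \ref{def:flow}.
\end{theorem}

\begin{proof}
Proposition \ref{p:integral} gives (a) and (b). Let $\phi\in C^1_c(U\times\R^+;\R^+)$ or $\phi\equiv1$, and write $b_\eps(t):=\cB^\eps_t(\phi(\cdot,t))$ and $b(t):=\cB(V_t,\phi(\cdot,t))$. By Proposition \ref{p:integral}(2), $b$ is integrable on $[t_1,t_2]$. By \eqref{e:bounds}, $b_\eps\le c\sqrt{D_\eps}$ with $c$ independent of $\eps$ and $t$.

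Fix $\lambda>0$. Then $b_\eps(t)-\lambda D_\eps(t)\le c^2/(4\lambda)$, and this quantity tends to $-\infty$ along any subsequence with $D_\eps(t)\to\infty$. Proposition \ref{p:integral}(3) covers the subsequences on which $D_\eps(t)$ is bounded. Hence $\limsup(b_\eps(t)-\lambda D_\eps(t))\le b(t)$ along the full sequence, for every $t\in\cT$. Fatou's lemma and \eqref{e:bounds} give
\[
\limsup_{\eps\to0}\int_{t_1}^{t_2}b_\eps\,dt\le\int_{t_1}^{t_2}b\,dt+\lambda M\,,
\]
and we let $\lambda\downarrow0$.

If $\phi$ has compact support, the other terms in \eqref{e:identity} converge by Proposition \ref{p:limit}(1) and dominated convergence. In view of \eqref{e:weights}, this proves (d), including the case $t_1=0$. If $\phi\equiv1$ and $[t_1,t_2]=[0,\tau]$, we use instead $\mu_\tau(U)\le\liminf\mu^\eps_\tau(U)$ and $\mu^\eps_0(U)\le M\le\|V_0\|(U)$, and obtain (c).
\end{proof}

\section{Boundary behavior and proof of the main results}\label{s:boundary}

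\subsection{The support of the flow}
With $d\mu=d\mu_t\,dt$, we now \emph{define}
\[
\Gamma(0):=\Gamma_0\,,\qquad\Gamma(t):=\{x\in U:(x,t)\in\spt\mu\}\quad\text{for }t>0\,.
\]
These sets are closed in $U$, and they lie in $K$ by Proposition \ref{p:limit}(3).

\begin{proposition}\label{p:support}
For every $s>0$ we have $\spt\mu_s\subset\Gamma(s)$ and $\Ha^n(\Gamma(s))\le c(n)M$.
\end{proposition}

\begin{proof}
If $x\in U\setminus\Gamma(s)$, there is a small $r>0$ with $\mu_t(U_r(x))=0$ for a.e.\ $t\in(s-r,s)$. Apply \eqref{e:brakke} from one such time to $s$, with $\phi$ supported in $U_r(x)$. This gives $\mu_s(U_r(x))=0$, which is the first claim.

For the second, fix an open set $\tilde U\Subset U$ and $\eta\in C^\infty_c(U;[0,1])$ with $\eta=1$ on an open neighborhood $O$ of $\clos\tilde U$. For $y\in\tilde U$ and any $t<s$ let
\[
\phi_{y,s}(x,t):=\frac{\eta(x)^2}{(4\pi(s-t))^{n/2}}\exp\Big(-\frac{|x-y|^2}{4(s-t)}\Big)\,.
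\]
Write $\phi=\phi_{y,s}$ and let $t\in\cT$. Since $h$ is normal and $\int h\cdot\nabla\phi\,d\mu_t=-\int T\cdot\nabla^2\phi\,dV_t$,
\begin{align*}
\cB(V_t,\phi)+\mu_t(\pa_t\phi)&=\int\big(\pa_t\phi+T\cdot\nabla^2\phi+2h\cdot T^\perp\nabla\phi-\phi|h|^2\big)\,dV_t(x,T)\\
&\le\int\big(\pa_t\phi+T\cdot\nabla^2\phi+4\,|T^\perp\nabla\sqrt\phi\,|^2\big)\,dV_t(x,T)\,.
\end{align*}
On $O$ the last integrand equals
\[
\frac{|T(x-y)|^2+|T^\perp(x-y)|^2-|x-y|^2}{4(s-t)^2}\,\phi=0\,.
\]
Off $O$, the distance $|x-y|$ is bounded below, so the integrand is at most a constant $\Lambda$ independent of $y$, $s$ and $t$. By \eqref{e:brakke}, $t\mapsto\mu_t(\phi_{y,s}(\cdot,t))-\Lambda Mt$ is non-increasing on $(0,s)$.

Suppose that $\mu_s$ has a tangent plane at $y$ with multiplicity at least one. Then $\liminf_{\sigma\downarrow0}\mu_s(\phi_{y,s+\sigma}(\cdot,s))\ge1$. Using the monotonicity for $\phi_{y,s+\sigma}$ and letting $\sigma\downarrow0$, we get
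\begin{equation}\label{e:lower}
1\le\mu_t(\phi_{y,s}(\cdot,t))+\Lambda M(s-t)\qquad\text{for }0<t<s\,.
\end{equation}
Such pairs $(y,s)$ are dense in $\spt\mu\cap(\tilde U\times(0,\infty))$, because $V_s$ is integral for a.e.\ $s$. For fixed $t$, the right side of \eqref{e:lower} is continuous in $(y,s)$. So \eqref{e:lower} holds for all $s>0$ and all $y\in\Gamma(s)\cap\tilde U$.

Now let $r>0$ satisfy $r^2<s$ and $\Lambda Mr^2\le1/2$. Let $y_1,\dots,y_k$ be a maximal subset of $\Gamma(s)\cap\tilde U$ with mutual distances at least $r$. The separation implies $\sum_j\exp(-|x-y_j|^2/4r^2)\le c(n)$ for all $x$. Summing \eqref{e:lower} over the $y_j$ with $t=s-r^2$ gives $kr^n\le c(n)M$. The balls $U_r(y_j)$ cover $\Gamma(s)\cap\tilde U$, so letting $r\downarrow0$ we obtain $\Ha^n(\Gamma(s)\cap\tilde U)\le c(n)M$. Finally let $\tilde U$ exhaust $U$.
\end{proof}

\subsection{Open phases and the boundary condition}

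\begin{lemma}\label{l:boundary}
Let $u$ be a partition of $U$ with $u=u^0$ a.e.\ in $U\setminus K$. Let $\Gamma$ be closed in $U$, with $\spt P_u\subset\Gamma\subset K$ and $\Leb^{n+1}(\Gamma)=0$. Then $(\clos\Gamma)\setminus U=\pa\Gamma_0$. Moreover, $U\setminus\Gamma$ is the disjoint union of open sets $E_1,\dots,E_N$ such that
\[
\chi_{E_i}=u_i\ \text{ a.e.}\,,\qquad E_i\setminus K=E_{0,i}\setminus K\,,\qquad\Gamma=U\cap\bigcup_i\pa E_i\,.
\]
\end{lemma}

\begin{proof}
Since $\spt P_u\subset\Gamma$, the map $u$ is a.e.\ constant on each component of $U\setminus\Gamma$. Let $E_i$ be the union of the components on which $u_i=1$. Then $\chi_{E_i}=u_i$ a.e. On the open set $U\setminus K$, the functions $\chi_{E_i}$ and $\chi_{E_{0,i}}$ are locally constant and agree a.e., hence everywhere. The $E_i$ are open and disjoint, and $\Gamma$ has empty interior, so $\Gamma=U\cap\bigcup_i\pa E_i$.

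By strict convexity, every point of $\pa U$ is an extreme point of $\clos U$. If such a point is a convex combination of points of $\clos\Gamma_0$, it is one of them. Thus $K\setminus U=\pa\Gamma_0$, and $(\clos\Gamma)\setminus U\subset\pa\Gamma_0$.

Conversely, let $x\in\pa\Gamma_0$ and $r>0$. Since $K\subset U\cup\pa\Gamma_0$, (A4) shows that the open set $U_r(x)\setminus K$ meets $\clos E_{0,i}$, and hence $E_{0,i}$, for two values of $i$. So $u$ is not a.e.\ constant on the connected set $U\cap U_r(x)$, which must therefore meet $\Gamma$. As $r$ is arbitrary, $x\in\clos\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:main2}]
By Propositions \ref{p:limit} and \ref{p:support} and by \eqref{e:weights}, for every $t\ge0$ we have
\[
P_{u(t)}\le\|V_t\|\,,\qquad\spt P_{u(t)}\subset\spt\|V_t\|\subset\Gamma(t)\subset K\,,\qquad\Ha^n(\Gamma(t))<\infty\,,
\]
and $u(t)=u^0$ a.e.\ in $U\setminus K$.

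Lemma \ref{l:boundary} with $u=u(t)$ and $\Gamma=\spt\|V_t\|$ gives condition (e) with $\Sigma=\pa\Gamma_0$. Conditions (a)--(d) are Theorem \ref{t:brakke}. The assertion about $t\downarrow0$ follows from Proposition \ref{p:limit}(5) and \eqref{e:M}. This proves Theorem \ref{thm:main}.

Next apply Lemma \ref{l:boundary} with $u=u(t)$ and $\Gamma=\Gamma(t)$, and call the resulting sets $E_i(t)$. Then $\Gamma(t)=U\setminus\bigcup_iE_i(t)$, and for $t=0$ the construction returns the sets $E_{0,i}$. The lemma and the display above give (1)--(7) and (11). Item (8) follows from $P_{u(t)}\le\|V_t\|$ and (P1). Items (9) and (10) follow from Proposition \ref{p:limit}(4).
\end{proof}

\section{Application to Plateau's problem}\label{s:plateau}

\begin{proof}[Proof of Corollary \ref{cor}]
By (c) there are times $t_k\in\cT$ with $t_k\to\infty$ and $\int|h(\cdot,V_{t_k})|^2\,d\mu_{t_k}\to0$. As $\mu_{t_k}(U)\le M$, we have $\|\delta V_{t_k}\|(U)\to0$. By (V2) and (P2), along a subsequence $V_{t_k}$ converges to a stationary $V\in\IV_n(U)$ and $u(t_k)$ converges to a partition $u$. The limits satisfy
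\[
P_u\le\|V\|\,,\qquad\|V\|(U)\le M\le\Ha^n(\Gamma_0)\,,\qquad\spt\|V\|\subset K\,,\qquad u=u^0\ \text{ a.e.\ in }U\setminus K\,.
\]
By the monotonicity formula, a stationary integral varifold has density at least one at every point of its support. Hence $\Ha^n(\spt\|V\|)\le\|V\|(U)$; see \cite[Section 17 and Theorem 3.2]{Simon}. Lemma \ref{l:boundary} with $\Gamma=\spt\|V\|$ now provides the sets $E_i$ and, with (P1), all the claims except $\Ha^n(\spt\|V\|)>0$. That one holds because $V$ is integral, and is non-zero by (4).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allard} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{ADMS} C.~A. Antonini, A.~De Rosa, M.~Morini and S.~Stuvard, \emph{Elliptic regularization for anisotropic mean curvature flow}, arXiv:2611.27789 (2026).

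\bibitem{Brakke} K.~A. Brakke, \emph{The motion of a surface by its mean curvature}, Mathematical Notes 20, Princeton University Press, 1978.

\bibitem{DS} D.~De Gennaro and S.~Stuvard, \emph{The Brakke-BV structure of flat flows}, arXiv:2610.15511 (2026).

\bibitem{Huisken} G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{Ilm} T.~Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no.~520.

\bibitem{KT} L.~Kim and Y.~Tonegawa, \emph{On the mean curvature flow of grain boundaries}, Ann. Inst. Fourier (Grenoble) \textbf{67} (2017), 43--142.

\bibitem{LT} T.~Laux and K.~Takasao, \emph{Convergence of a vector-valued Allen--Cahn system to Brakke's multiphase mean curvature flow}, arXiv:2608.26842 (2026).

\bibitem{Maggi} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

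\bibitem{SW} F.~Schulze and B.~White, \emph{A local regularity theorem for mean curvature flow with triple edges}, J. Reine Angew. Math. \textbf{758} (2020), 281--305.

\bibitem{Simon} L.~Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. 3, Australian National University, 1983.

\bibitem{ST21} S.~Stuvard and Y.~Tonegawa, \emph{An existence theorem for Brakke flow with fixed boundary conditions}, Calc. Var. Partial Differential Equations \textbf{60} (2021); arXiv:1912.02404.

\bibitem{ST24} S.~Stuvard and Y.~Tonegawa, \emph{On the existence of canonical multi-phase Brakke flows}, Adv. Calc. Var. \textbf{17} (2024), 33--78.

\bibitem{Tashiro} K.~Tashiro, \emph{Existence of BV flow via elliptic regularization}, Hiroshima Math. J. \textbf{54} (2024), 233--259.

\bibitem{White} B.~White, \emph{Mean curvature flow with boundary}, Ars Inven. Anal. (2021), Paper No.~4, 43 pp.

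\end{thebibliography}

\end{document}
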